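# Selecting Logarithmically Many Relays Achieves the Capacity of Cooperative Diversity Within a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source reaches a destination directly and through $M$ half-duplex relays. The links undergo fast Rayleigh fading, and the relays do not know their channels to the destination. We determine the capacity of this network to within an additive constant that depends neither on $M$ nor on the signal-to-noise ratio (SNR). At SNR $\rho\ge1$ the capacity is $\log(1+\rho\kappa\log(eM/\kappa))+O(1)$ nats per pair of slots, where $\kappa=\min\{M,\log(2+M\rho)\}$. At fixed SNR the array gain is therefore $2\log\log M$, whereas the cut-set bound allows $\log M$. Forwarding through the single best relay gives half of this gain. A local threshold rule that activates about $\kappa/2$ relays per symbol gives all of it. The main step is a converse valid for all source codebooks and all relay operations. We also treat multiple antennas and arbitrary path losses.

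## I. Introduction

This paper asks how much $M$ relays can add to the rate of a fading link when they cannot beamform. The network is the usual one of cooperative diversity. The source broadcasts while the relays and the destination listen, and the relays then transmit on a shared channel.

Laneman and Wornell [2] let the relays use a distributed space-time code. Bletsas, Khisti, Reed and Lippman [1] showed that one relay, chosen by a race of local timers, achieves the same diversity-multiplexing tradeoff. They argued that cooperation owes its benefit to the supply of relays rather than to elaborate coding. That tradeoff, however, fixes $M$ and lets the SNR grow, so it ignores every additive term that depends on $M$. It leaves open whether some elaborate scheme has a much larger *array gain*, that is, a much faster growth of rate with $M$.

When the relays know their forward channels, coherent combining gives an array gain of $\log M$ [3], [4], and symmetric networks with fixed gains are understood within a constant [5]. Without that knowledge, the amplify-and-forward scheme of [4] gives no array gain, yet the cut-set bound still grows as $\log M$.

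Quantizing relays approach the cut-set bound within $O(M)$ in general networks [6], [7], and within $O(\log M)$ in two-hop networks [8]–[10]. This gap is as large as the whole array gain. Avestimehr, Diggavi and Tse [6] noted that a better upper bound would be needed if the growth of the gap were inherent. Stronger bounds have since been found for one or two relays [11]–[14]. To our knowledge, no published bound excludes an array gain of order $\log M$ in the network studied here.

### A. Key Contributions

- **Capacity within a constant.** Theorem 2, the main result, gives the capacity uniformly in the number of relays and the SNRs. With $K$ antennas at the source and the destination, the array gain at fixed SNR is $2K\log\log M+O(1)$.
- **A converse for the second hop.** Theorem 1 shows that the fading multiple-access channel can combine only logarithmically many relay observations per symbol, whatever the relays do.
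- **The cost of selection.** Using only the best relay loses $\log\log M+O(1)$ at fixed SNR (Theorem 3). Using logarithmically many loses $O(1)$.
- **Arbitrary path losses.** Theorem 4 gives the capacity within $O(\log\log M)$ whenever the SNRs are at most polynomial in $M$.

The converse builds on several earlier ideas. Liu and Özgür [12] applied reverse hypercontractivity [15] to a relay's message. The product structure of interactive transcripts is standard in distributed estimation [16]. Revealing Gaussian observations at increasing SNR is a form of stochastic localization [17]. Our average over the fading is akin to the aligned-images argument of Davoodi and Jafar [18]. That argument loses a term of order $\log\log\mathrm{SNR}$ per symbol, which is the size of the effect we need to measure. We avoid such a loss with an adaptive genie, whose analysis uses a timer race like the one in [1].

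Section II describes the network and the relaying policy. Section III bounds the information carried by the second hop. Section IV derives the capacity results, and Section V concludes. The three lemmas behind Theorem 1 are proved in the appendices.

## II. Description of the Network and of Threshold Relaying

### A. Channel Model

The source and the destination have $K$ antennas, and each relay has one. The case $K=1$ is the topology of [1]. A code has two phases of $n$ slots. In the first phase, relay $i\in[M]=\{1,\dots,M\}$ and the destination receive

$$Y_i[k]=\sqrt{a_i}\,h_i[k]^TX[k]+Z_i[k],\qquad Y_0[k]=\sqrt{a_0}\,H_0[k]X[k]+Z_0[k].$$

In the second phase, the destination receives

$$Y_d[k]=\sum_{i=1}^M\sqrt{b_i}\,g_i[k]X_i[k]+Z_d[k].$$

Here $X[k],h_i[k],g_i[k]\in\mathbb C^K$ and $H_0[k]\in\mathbb C^{K\times K}$. All fading and noise entries are independent $\mathcal{CN}(0,1)$ variables, across links and across time. Every transmitter has average power at most one, so $a_i$ and $b_i$ are average SNRs. The capacity $C$ is measured in nats per pair of slots.

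Logarithms are natural unless a base is shown. The letter $c$ denotes a positive constant that depends at most on $K$ and may change from line to line.

### B. A note on Channel State Information

The destination knows all fading coefficients, as in [10]. The source knows none. Each relay may use all first-hop coefficients and its entire received block, but it does not know the $g_i[k]$.

### C. Threshold relaying

Let relay $i$ quantize its observation through the test channel $\hat Y_i=\sqrt{\varepsilon_i}\,Y_i+\hat Z_i$. Here $\hat Z_i\sim\mathcal{CN}(0,1)$, and the weight $\varepsilon_i\in[0,1]$ may depend on $h_i$.

Noisy network coding [7, Theorem 1], with independent Gaussian inputs and the fading included in the destination's output as in [10], achieves

$$\min_{S\subseteq[M]}\Big\{I(X;Y_0,\hat Y_{S^c}\mid H)+I(X_S;Y_d\mid X_{S^c},g)-\sum_{i\in S}I(Y_i;\hat Y_i\mid X,H)\Big\},$$

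where $H$ and $g$ collect the coefficients of the two phases. Since $\varepsilon/(1+\varepsilon)\ge\varepsilon/2$ and $\log(1+\varepsilon)\le\varepsilon$,

$$C\ge\min_{S\subseteq[M]}\Big\{I_1(S^c)+I_2(S)-\sum_{i\in S}\mathbb E\varepsilon_i\Big\},\tag{1}$$

where

$$I_1(S^c)=\mathbb E\log\det\Big(I+\frac{a_0}{K}H_0^*H_0+\sum_{i\notin S}\frac{a_i\varepsilon_i}{2K}\bar h_ih_i^T\Big),\qquad I_2(S)=\mathbb E\log\det\Big(I+\sum_{i\in S}b_ig_ig_i^*\Big).$$

**Policy 1.** Given $\kappa\le M$, a relay sets $\varepsilon_i=1$ when $\|h_i[k]\|^2$ exceeds the threshold that is exceeded with probability $\kappa/(2M)$. Otherwise it sets $\varepsilon_i=0$.

On average $\kappa/2$ relays describe each source symbol, and each decides from its own incoming channel.

## III. Probabilistic Analysis of the Second Hop

We first isolate the second hop. Let $X$ take finitely many values in $\mathbb C^d$, and let $V$ be side information. Assume the following.

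- Given $(X,V)$, the vectors $Y_1,\dots,Y_M$ are independent, with $Y_i\sim\mathcal{CN}(A_iX,I)$. The matrix $A_i$ is determined by $V$, and its operator norm satisfies $\|A_i\|^2\le\alpha$.
- The symbols $U_{i1},\dots,U_{iN}$ are arbitrary functions of $(Y_i,V)$. The vectors $U_k=(U_{1k},\dots,U_{Mk})$ satisfy $\sum_k\mathbb E\|U_k\|^2\le NP$.
- The outputs are $O_k=(G_k,R_k)$, where $R_k=G_k^TU_k+Z_k$. The variables $G_k\sim\mathcal{CN}(0,I_M)$ and $Z_k\sim\mathcal{CN}(0,1)$ are independent of one another and of $(X,V,Y)$.

We write $Y$, $U$ and $O$ for the full collections. The Gaussian maximum-entropy bound and Jensen's inequality give

$$I(U;O)\le N\log(1+P).\tag{2}$$

**Theorem 1.** *There are absolute constants $L_0$ and $c$ with the following property. Let $L\ge\max\{L_0,\log(M+1),\log(1+P)\}$, and let $V'=\sqrt{\alpha L}\,X+Z'$ with independent $Z'\sim\mathcal{CN}(0,I_d)$. Then*

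$$I(X;O\mid V)\le c\,\big(N+I(X;V'\mid V)\big).$$

If $V$ already contains a conditionally independent copy of $V'$, then $I(X;V'\mid V)\le d\log2$. For $N=d$, the second hop thus adds only a constant per symbol to one observation of $X$ at SNR $\alpha L$. Coherent combining could reach SNR $\alpha M$.

The case $\alpha=0$ is trivial, so let $\alpha>0$. We may assume that $U$ is bounded. Indeed, replacing large symbols by zero preserves the hypotheses and changes the joint law arbitrarily little in total variation. Since $X$ has finite range, $I(X;O\mid V)$ is continuous under such changes.

### A. The genie

A genie reveals increasingly accurate observations of $U_k$. It stops when $R_k$ looks like noise even to an observer who knows $X$.

The genie writes a transcript that begins with $V$. It works in stages $k=1,\dots,N$, each consisting of steps. Step $t$ has a parameter $\lambda_t$, which equals $1/(1+P)$ at the start of each stage. If $W_t$ is the transcript before step $t$ and $k$ is the current stage, put

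$$m_t=\mathbb E[U_k\mid W_t],\qquad \xi_t=\lambda_t\big(1+\|U_k-m_t\|^2\big),$$

$$s_t=\lceil\log_2\max\{\xi_t,1\}\rceil,\qquad \sigma_t^2=2^{s_t}/\lambda_t.$$

Then

$$1+\|U_k-m_t\|^2\le\sigma_t^2,\qquad \lambda_t\sigma_t^2\le2\max\{\xi_t,1\}.\tag{3}$$

Using fresh randomness, the genie declares the step *quiet* with probability $\mathbf 1\{\lambda_t\le L\}e^{-\xi_t/L}$, and an *alarm* otherwise. It records which occurred and proceeds as follows.

1. **Quiet step.** It records $B_t=\sqrt{\lambda_t}\,U_k+Z''_t$, with fresh $Z''_t\sim\mathcal{CN}(0,I_M)$, and doubles $\lambda$.
2. **Alarm.** It records $s_t$ and a *stop bit*, defined next. If the bit says stop, the stage ends. Otherwise the genie halves $\lambda$.

Let $\nu_t$ be the conditional law of $U_k$ given $(X,W_t,s_t,O_{>k})$ and given that step $t$ is an alarm. It is supported on the ball $\{u:1+\|u-m_t\|^2\le\sigma_t^2\}$. With $\phi(z)=\pi^{-1}e^{-|z|^2}$, put

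$$p_t=\int\phi(R_k-G_k^Tu)\,\nu_t(du).$$

At the $j$th alarm of a stage, the bit says stop exactly when

$$\pi\sigma_t^2p_t\le e^{\beta j},\qquad \beta=768.\tag{4}$$

Each definition uses only the law of variables generated earlier, so the construction is not circular.

The number of steps is bounded. At the $j$th alarm we have $1/\lambda_t\le2^{j-1}(1+P)$ and $\pi p_t\le1$. Since $U$ is bounded, (3) forces (4) for large $j$. Also, quiet steps cannot continue once $\lambda_t>L$.

### B. Results

Let $W$ be the final transcript, $n_A$ the expected number of alarms, and $\Xi=\mathbb E\sum_t\xi_t$. Sums over $t$ run over the steps actually executed. Every stage contains an alarm, and an alarm has conditional probability at most $\xi_t/L$. Hence

$$N\le n_A\le\Xi/L.\tag{5}$$

The first lemma says that the transcript can replace the channel output.

**Lemma 1.** $I(X;O\mid V)\le I(X;W\mid V)+c\,n_A$.

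The second says that the genie stops quickly.

**Lemma 2.** *If $L_0\ge800$, then $\Xi\le8I(X;W\mid V)+cLN$.*

The third says that the transcript reveals little about $X$.

**Lemma 3.** $I(X;W\mid V)\le I(X;V'\mid V)+c\,\Xi/L$.

Lemmas 1 and 2 are proved in Appendix A, and Lemma 3 in Appendix B. Their constants are absolute and do not depend on the choice of $L_0\ge800$.

*Proof of Theorem 1.* Substitute Lemma 3 into Lemma 2. For large $L_0$, the term $c\,\Xi/L$ can be absorbed on the left, which gives $\Xi\le c(LN+I(X;V'\mid V))$. Lemmas 1 and 3, together with (5), give $I(X;O\mid V)\le I(X;V'\mid V)+c\,\Xi/L$. Combining the two bounds proves the theorem. ∎

## IV. Capacity of Cooperative Diversity Through Relay Selection

### A. An upper bound for every cut

Put $\ell=\log(2+M+\sum_ib_i)$.

**Lemma 4.** *Let $S\subseteq[M]$, let $a_*=\max\{a_i:i\in\{0\}\cup S^c\}$, and let $\Delta\ge0$. Then*

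$$C\le K\log\Big(1+a_*\big(1+\Delta\ell+Me^{-\Delta/2}\big)\Big)+K\log\Big(1+\sum_{i\in S}b_i\Big)+c.$$

*Proof.* Fix a code, and let $X\in\mathbb C^{Kn}$ be the source codeword. Split $Z_d$ into two independent parts of variance $1/2$. Give the destination the signals from $S$ and from $S^c$ separately, each with one part of the noise. By (2), the signal from $S$ adds at most $nK\log(1+2\sum_{i\in S}b_i)$ nats.

After scaling by $\sqrt2$, the signal from $S^c$ has the form of $O$ in Section III, with $N=Kn$ and $P=2\sum_ib_i$. Each receive antenna in each slot counts as one use. Take $L=L_0\ell$ and $\alpha=a_*\Delta$. Let $V$ consist of:

- all first-phase fading coefficients and the direct observations $Y_0[k]$;
- every $Y_i[k]$ with $i\in S^c$ and $\|h_i[k]\|^2>\Delta$;
- an observation $V^\circ=\sqrt{\alpha L}\,X+Z^\circ$ with fresh standard noise.

The remaining observations of the relays in $S^c$ satisfy the hypotheses of Theorem 1. Moreover,

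$$I(X;V'\mid V)\le h(V'-V^\circ)-h(Z')=Kn\log2.$$

Thus $I(X;O\mid V)\le cn$.

Given the fading, $V$ is a Gaussian observation of $X$. Because

$$\mathbb E\big[\|h_i\|^2\mathbf 1\{\|h_i\|^2>\Delta\}\big]\le e^{-\Delta/2}\,\mathbb E\big[\|h_i\|^2e^{\|h_i\|^2/2}\big]=K2^{K+1}e^{-\Delta/2},$$

the expected sum of its squared gains in one slot is at most $c\,a_*(1+\Delta\ell+Me^{-\Delta/2})$. The codeword is independent of the fading, so the maximum-entropy bound and Jensen's inequality give

$$I(X;V)\le nK\log\big(1+c\,a_*(1+\Delta\ell+Me^{-\Delta/2})\big).$$

Adding the three contributions and applying Fano's inequality proves the lemma. ∎

### B. Digital Relaying: Selecting Logarithmically Many Relays

**Theorem 2.** *Let $a_0=a_1=\dots=a_M=a>0$ and $b_1=\dots=b_M=b\ge1$. Put $\kappa=\min\{M,\log(2+Mb)\}$. Then*

$$\Big|\,C-K\log\Big(1+a\,\kappa\log\frac{eM}{\kappa}\Big)\Big|\le c,$$

*where $c$ depends only on $K$. Policy 1 achieves $C$ to within such a constant.*

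*Proof.* For the converse, apply Lemma 4 with $S=\emptyset$ and $\Delta=2\log(M/\kappa)$. Then $Me^{-\Delta/2}=\kappa\ge1$, and either $\Delta=0$ or $\ell\le2\kappa$. Hence

$$1+\Delta\ell+Me^{-\Delta/2}\le4\kappa\log(eM/\kappa).$$

For achievability we use the following bound, valid for a random positive definite $K\times K$ matrix $\Gamma$:

$$\mathbb E\log\det(I+\Gamma)\ge K\log\big(1+e^{\mathbb E\log\det\Gamma/K}\big).\tag{6}$$

It follows by applying Jensen's inequality for $x\mapsto\log(1+e^x)$ to the logarithms of the eigenvalues. In particular, $I_1(\emptyset)\ge K\log(1+a)-c$. This settles the case of bounded $M$, so assume that $M$ is large in terms of $K$. Note that $\kappa\ge\log M$.

Under Policy 1, the expression in braces in (1) depends only on $|S|$. It is concave in $|S|$, by submodularity of the log-determinant. It therefore suffices to check $S=[M]$ and $S=\emptyset$.

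*The cut $S=[M]$.* The Wishart determinant formula gives $\mathbb E\log\det\sum_ig_ig_i^*\ge K\log M-c$. By (6), the cut value is at least

$$K\log(1+a)+K\log(2+Mb)-\kappa/2-c\ \ge\ K\log(1+a)+(K-\tfrac12)\log(2+Mb)-c.$$

This suffices, because $\kappa\log(eM/\kappa)\le(1+\log(2+Mb))^2$.

*The cut $S=\emptyset$.* Since $\Pr(\|h_i\|^2>x)\ge e^{-x}$, the threshold of Policy 1 is at least $\Delta_0=\log(2M/\kappa)$. Let

$$\Gamma_1=\sum_i\varepsilon_i\,\bar h_ih_i^T/\|h_i\|^2.$$

Its mean is $(\kappa/2K)I$, and its variance in Frobenius norm is at most $\kappa/2$. By Chebyshev's inequality, $\Gamma_1\succeq(\kappa/4K)I$ except with probability at most $8K^2/\kappa$. On the exceptional event we keep only the direct link. This gives

$$\mathbb E\log\det\big(H_0^*H_0+\tfrac12\Delta_0\Gamma_1\big)\ge\Big(1-\frac{8K^2}{\kappa}\Big)K\log\frac{\Delta_0\kappa}{8K}-c\ge K\log(\Delta_0\kappa)-c,$$

where the last step uses $\Delta_0\le1+\kappa$. Since $\Delta_0\ge(\log2)\log(eM/\kappa)$, inequality (6) completes the proof. ∎

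### C. Analog Relaying: Selecting One Relay

Let $K=1$. Consider opportunistic amplify-and-forward, in which symbol $k$ is forwarded only by the relay with the largest $|h_i[k]|$. Each relay is active a fraction $1/M$ of the time and uses power $M$ when active. Call the resulting rate $C_1$, and denote the cut-set bound by $\bar C$.

**Theorem 3.** *Let $M\ge3$, and let all average SNRs equal $\rho\in[1,M]$. Then, with absolute implied constants,*

$$\begin{aligned}
C_1&=\log\rho+\log\log M+O(1),\\
C&=\log\rho+2\log\log M+O(1),\\
\bar C&\ge\log\rho+\log M-O(1).
\end{aligned}$$

*Proof.* The second line is Theorem 2, since $\kappa$ has order $\log M$.

For the third line, evaluate the cuts with independent Gaussian inputs. As before, the minimum is at $S=\emptyset$ or $S=[M]$. By (6), both values are at least $\log(\rho M)-c$.

For the first line, put $\eta=\max_i|h_i|^2$, $x=\rho\eta$ and $y=M\rho|g|^2$, where $g$ is the forward coefficient of the selected relay. Then

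$$C_1=\mathbb E\log\Big(1+\rho|H_0|^2+\frac{xy}{1+x+y}\Big).$$

The upper bound follows from $\mathbb E\eta\le1+\log M$ and Jensen's inequality. For the lower bound, the argument of the logarithm is at least

$$\tfrac12\min\{x,y\}\ge\tfrac12\rho\min\{\eta,M\}\min\{1,|g|^2\}.$$

The variable $\eta$ is the maximum of $M$ independent unit exponentials, so $\mathbb E\log\min\{\eta,M\}\ge\log\log M-c$. Finally, $\mathbb E\log\min\{1,|g|^2\}\ge-1$. ∎

### D. Impact of Topology

For arbitrary path losses, define

$$F=\min_{S\subseteq[M]}\Big\{\log\Big(1+\max_{i\in\{0\}\cup S^c}a_i\Big)+\log\Big(1+\sum_{i\in S}b_i\Big)\Big\}.$$

The cut-set bound has the *sum* of the $a_i$ where $F$ has their *maximum*. Thus $F$ credits each cut with its best listener only.

**Theorem 4.** *For $K=1$ and all $a_i,b_i\ge0$,*

$$F-\log\ell-c\le C\le F+2\log\ell+c.$$

*Proof.* The upper bound is Lemma 4 with $\Delta=2\log M\le2\ell$.

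For the lower bound, let $A=1+a_0$ and $J=1+\lceil\log_2(1+\sum_ib_i)\rceil\le c\ell$. For $1\le j<J$, class $j$ contains the relays with $2^{j-1}A<a_i\le2^jA$. Class $J$ contains those with $a_i>2^{J-1}A$.

Let $w_j$ be the sum of the $b_i$ in class $j$. If $w_j>0$, set $\varepsilon_i=b_i/(Jw_j)$ in that class. Set all other weights to zero. Then $\sum_i\varepsilon_i\le1$.

Fix $S$. Let $j$ be the largest class with $w_j>0$ in which $S^c$ holds at least half of $w_j$, and let $j=0$ if there is none. Concavity of the logarithm and $\mathbb E\log|h|^2>-1$ give

$$\mathbb E\log\Big(1+\sum_ix_i|h_i|^2\Big)\ge\log\Big(1+\sum_ix_i\Big)-1$$

for all constants $x_i\ge0$. Therefore

$$I_1(S^c)\ge\log\frac{2^jA}{8J}-1,\qquad I_2(S)\ge\log\Big(1+\frac12\sum_{j'>j}w_{j'}\Big)-1.$$

If $j<J$, the cut formed by the classes above $j$ shows that

$$F\le\log(1+2^jA)+\log\Big(1+\sum_{j'>j}w_{j'}\Big).$$

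If $j=J$, the cut $[M]$ shows that $F\le\log(2^{J-1}A)$. In both cases the value of $S$ in (1) is at least $F-\log J-c$. ∎

### E. Discussion

*1) The two logarithms.* A quantized observation carries about one nat of the relay's own noise, and the second hop carries about $\log(Mb)$ nats. This limits the number of useful observations to order $\kappa$. Each selected relay has a fading gain of about $\log(eM/\kappa)$, and the product of these two factors appears in Theorem 2. Beamforming escapes the limit by averaging the relay noises in the air. Theorem 1 shows that no code can imitate this without forward channel knowledge.

*2) Non-orthogonal transmission.* The upper bounds also hold, per slot, for full-duplex relays that transmit together with the source, provided the relays do not hear one another. Splitting the destination's noise in two turns that network into ours, with $a_0$ and the $b_i$ doubled.

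*3) Scope.* The constant in the converse is very large and has not been optimized, so the results describe scaling rather than small networks. The proof needs independent second-hop fading in each slot. It does not cover slow fading, or relays that know the magnitudes of their forward channels, both of which are features of [1].

## V. Conclusion

We determined the capacity of the fast-fading cooperative diversity network without forward channel knowledge, to within a constant independent of the number of relays and the SNR. Its array gain is doubly logarithmic. The best single relay provides half of that gain, and a local threshold rule provides all of it. No distributed space-time code or other relay processing can improve on this rule by more than a constant. Extending the converse to coherence times longer than one slot remains open.

## Appendix A: Probabilistic Analysis of the Genie

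Let $Q_t$ indicate that step $t$ is quiet, and let $n_S$ be the expected number of steps. We begin with four facts.

First, $\lambda_t$ never exceeds $2L$. A stage with $j$ alarms therefore has at most $j-1+\log_2(2L(1+P))\le j+3L$ quiet steps. Hence

$$n_S\le2n_A+3LN.\tag{7}$$

Second, $xe^{-x}\le1-e^{-x}$ for $x\ge0$. So for any nonnegative $\psi_t$ determined before the genie chooses between quiet and alarm,

$$\mathbb E[\psi_t\xi_tQ_t]\le L\,\mathbb E[\psi_t(1-Q_t)].\tag{8}$$

Third, the numbers $2^{-(s+1)}$, $s\ge0$, sum to one. Under any conditioning, the entropy of $s_t$ is therefore at most the conditional mean of

$$(s_t+1)\log2\le\log(4\max\{\xi_t,1\})\le4+\xi_t/32.\tag{9}$$

Fourth, the stop bits depend on $O$, and we remove this dependence by a change of measure. Let $\tilde{\mathbb P}$ be the law obtained by replacing each stop bit with a fair coin while keeping all other rules. The maps defining $m_t$ and $\nu_t$ are extended measurably to impossible transcripts, keeping $\nu_t$ on its ball.

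Under $\tilde{\mathbb P}$, the pairs $(G_k,Z_k)$ are independent of $(X,Y,W)$. Under the true law $\mathbb P$, each stop bit is a function of variables generated before it, so $D(\mathbb P\|\tilde{\mathbb P})=n_A\log2$. The variational formulas for mutual information and relative entropy give, for any $\Psi\ge0$,

$$I(O;W\mid U,X,V)\le n_A,\qquad \mathbb E\Psi\le n_A\log2+\log\tilde{\mathbb E}e^{\Psi}.\tag{10}$$

### Proof of Lemma 1

Let $W^k$ be the transcript after stage $k$, with $W^0=V$. By the chain rule,

$$I(X;W^{k-1},O_{\ge k})\le I(X;W^k,O_{>k})+I(X;O_k\mid W^k,O_{>k}).$$

Summing over $k$ gives

$$I(X;O\mid V)\le I(X;W\mid V)+\sum_kI(X;O_k\mid W^k,O_{>k}).$$

Fix $k$, let $t$ be the last step of stage $k$, and put $\mathcal F_k=(X,W^k,O_{>k})$. Define

$$\hat p_k=\int\phi(R_k-G_k^Tu)\,\mathbb P(U_k\in du\mid\mathcal F_k).$$

Let $D_k$ be the expected relative entropy between the law of $O_k$ given $\mathcal F_k$ and the channel output law for the input law $\mathbb P(U_k\in\cdot\mid\mathcal F_k)$.

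We bound the $k$th mutual information using the test law under which $G_k$ is standard Gaussian and $R_k\sim\mathcal{CN}(G_k^Tm_t,\sigma_t^2)$. This law is determined by $W^k$. We obtain

$$I(X;O_k\mid W^k,O_{>k})\le D_k+\mathbb E\log\frac{\hat p_k}{p_t}+\mathbb E\log(\pi\sigma_t^2p_t)+\mathbb E\frac{|R_k-G_k^Tm_t|^2}{\sigma_t^2}.$$

Each of the four terms sums over $k$ to at most $c\,n_A$.

1. Convexity of relative entropy gives $D_k\le I(O_k;\mathcal F_k\mid U)$. The $O_k$ are independent given $U$, so by (10),
$$\sum_kD_k\le I(O;X,W\mid U)=I(O;W\mid U,X,V)\le n_A.$$

2. At any alarm, let $\omega_t$ be the probability of stopping, conditioned on the data that define $\nu_t$. At the last step, $\mathbb P(U_k\in\cdot\mid\mathcal F_k)\le\nu_t/\omega_t$, so $\hat p_k\le p_t/\omega_t$. The total is at most
$$\mathbb E\sum_{\text{alarms}}\omega_t\log(1/\omega_t)\le n_A.$$

3. By (4), the third terms sum to at most $\beta n_A$.

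4. Under $\tilde{\mathbb P}$, given $(X,Y,W)$, the $N$ ratios are independent exponential variables. Their means are at most one, by (3). Apply (10) with $\Psi$ equal to half their sum, for which $\tilde{\mathbb E}e^\Psi\le2^N$. The total is at most $2(n_A+N)\log2\le3n_A$. ∎

### Proof of Lemma 2

The idea is that when test (4) fails, $(X,O)$ usually predicts $U_k$ much better than the transcript does. Quiet steps then reveal information about $(X,O)$, and the supply of such information is limited.

*Step 1: $\Xi$ is controlled by the information in quiet steps.* Let $i_t$ be the mutual information between $U_k$ and $B_t$, given the value of $W_t$ and $Q_t=1$.

For the complex Gaussian channel, the derivative of mutual information with respect to SNR is the minimum mean-square error, and this error is nonincreasing in the SNR [19]. So $\lambda_t$ times the error after observing $B_t$ is at most $i_t$. It follows that

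$$\mathbb E[Q_t\xi_{t+1}]\le2\,\mathbb E[Q_t(\lambda_t+i_t)].$$

After an alarm that does not stop, $\lambda$ is halved and $m$ is replaced by a conditional mean given more data. The steps following such alarms thus contribute at most $\Xi/2$ to $\Xi$. The first steps of the stages contribute at most $N$. Since $\Xi$ is finite,

$$\Xi\le2N+4\,\mathbb E\sum_tQ_t(\lambda_t+i_t).\tag{11}$$

*Step 2: comparison with a prediction from $(X,O)$.* At every step, before the choice between quiet and alarm, use fresh randomness to draw $U'_t$ from the probability measure

$$p_t^{-1}\phi(R_k-G_k^Tu)\,\nu_t(du).$$

The map defining $\nu_t$ is evaluated at $(X,W_t,s_t,O_{>k})$ whether or not an alarm follows. These samples do not affect the genie. They are drawn by the same rule under $\tilde{\mathbb P}$, so (10) still holds.

Condition on $W_t$ and $Q_t=1$. Given $(X,O,s_t)$, the sample $U'_t$ is independent of $(U_k,B_t)$. The chain rule therefore gives

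$$i_t\le I(X,O;B_t)+H(s_t)+I(U_k;B_t\mid X,O,s_t,U'_t).$$

The last term is at most $\lambda_t\mathbb E\|U_k-U'_t\|^2$, by comparison with the test law $\mathcal{CN}(\sqrt{\lambda_t}\,U'_t,I)$.

Averaged and summed over quiet steps, the first terms total at most $I(X,O;W\mid V)$. By (2) and (10),

$$\begin{aligned}
I(X,O;W\mid V)&\le I(X;W\mid V)+I(O;U\mid X,V)+I(O;W\mid U,X,V)\\
&\le I(X;W\mid V)+LN+n_A.
\end{aligned}$$

Put $d_t=1+\|U_k-U'_t\|^2$. Using (9), we get

$$\mathbb E\sum_tQ_t(\lambda_t+i_t)\le I(X;W\mid V)+LN+n_A+4n_S+\frac{\Xi}{32}+\mathbb E\sum_tQ_t\lambda_td_t.\tag{12}$$

Call step $t$ *far* if $d_t>\sigma_t^2/64$. Both $U_k$ and $U'_t$ lie in the ball that supports $\nu_t$, so $d_t\le4\sigma_t^2$. By (3),

$$\lambda_td_t\le8+\xi_t/32+8\,\xi_t\mathbf 1\{t\text{ is far}\}.$$

Applying (8) gives

$$\mathbb E\sum_tQ_t\lambda_td_t\le8n_S+\frac{\Xi}{32}+8L\,\mathbb E\,\#\{\text{far alarms}\}.\tag{13}$$

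*Step 3: few alarms are far.* Call an alarm *bad* if it is far and (4) fails. Let $\Phi_k$ be the ordinal number, among the alarms of stage $k$, of the last bad one. Set $\Phi_k=0$ if there is none. Under $\mathbb P$, stage $k$ has at most $1+\Phi_k$ far alarms.

Work under $\tilde{\mathbb P}$, and condition on $(X,Y,W,O_{>k})$ and on the samples of later stages. This fixes $U_k$ and every $\nu_t$ and $\sigma_t$ in stage $k$, while $(G_k,Z_k)$ remains standard Gaussian. For fixed $u$,

$$\tilde{\mathbb E}\,\phi\big(G_k^T(U_k-u)+Z_k\big)=\frac1{\pi(2+\|U_k-u\|^2)}.$$

Failure of (4) at the $j$th alarm means that $1/p_t<\pi\sigma_t^2e^{-\beta j}$. By the definition of $U'_t$, the conditional probability that this alarm is bad is at most

$$\sigma_t^2e^{-\beta j}\int\frac{\mathbf 1\{1+\|U_k-u\|^2>\sigma_t^2/64\}}{2+\|U_k-u\|^2}\,\nu_t(du)\le64e^{-\beta j}.$$

The conditional mean of $e^{\beta\Phi_k/2}$ is thus at most $1+64\sum_{j\ge1}e^{-\beta j/2}\le2$. The conditioning determines $\Phi_{k+1},\dots,\Phi_N$. Taking $k=1,\dots,N$ in turn gives

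$$\tilde{\mathbb E}\exp\Big(\frac\beta2\sum_k\Phi_k\Big)\le2^N.$$

By (10) and (5), $\mathbb E\sum_k\Phi_k\le3n_A/\beta$. With $\beta=768$,

$$8L\,\mathbb E\,\#\{\text{far alarms}\}\le8LN+\Xi/32.\tag{14}$$

*Step 4: conclusion.* Combining (11)–(14) gives

$$\tfrac58\,\Xi\le2N+4I(X;W\mid V)+36LN+4n_A+48n_S.$$

By (5) and (7), $4n_A+48n_S\le100\,\Xi/L+144LN$. For $L\ge800$, the term $100\,\Xi/L$ is at most $\Xi/8$. Hence $\Xi\le8I(X;W\mid V)+364LN$. ∎

## Appendix B: Information Carried by the Transcript

We use Borell's reverse hypercontractive inequality [15], stated also in [12, Lemma 1]. Let $0<\theta<1$, and let $w\sim\mathcal{CN}(0,\theta I)$ and $w'\sim\mathcal{CN}(0,(1-\theta)I)$ be independent. Then for measurable $f\ge0$,

$$\mathbb E_w\log\mathbb E_{w'}f(w+w')\ge\frac1{1-\theta}\log\mathbb E f(w+w')^{1-\theta}.$$

**Lemma 5.** *Let $\mu=\mathcal{CN}(y_0,I)$ and $0\preceq\Sigma\preceq\theta I$. Let $w\sim\mathcal{CN}(0,\Sigma)$ and $w'\sim\mathcal{CN}(0,I-\Sigma)$ be independent. For every measurable $f$ with values in $[0,1]$ and every probability law $\mu'$,*

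$$\mathbb E_w\log\mathbb E_{w'}f(y_0+w+w')\ge\mathbb E_{\mu'}\log f-\frac{D(\mu'\|\mu)}{1-\theta}.$$

*Proof.* Moving part of the noise from $w'$ to $w$ can only decrease the left side, by Jensen's inequality. We may therefore take $\Sigma=\theta I$. Apply Borell's inequality, and then use

$$\log\mathbb E_\mu f^{1-\theta}\ge(1-\theta)\,\mathbb E_{\mu'}\log f-D(\mu'\|\mu).\qquad∎$$

### Proof of Lemma 3

*Step 1: an enlarged transcript.* We add records to $W$ so that its likelihood almost factors over the relays. The added records do not affect the genie's decisions.

Realize the choice between quiet and alarm with $M+1$ independent bells. Bell $i\ge1$ rings with probability $1-\exp(-\lambda_t|U_{ik}-m_{t,i}|^2/L)$. Bell $0$ rings with probability $1-e^{-\lambda_t/L}$ if $\lambda_t\le L$, and surely otherwise. The step is quiet exactly when no bell rings.

At each alarm, before $s_t$ is announced, make two further records.

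- Record the smallest index of a ringing bell.
- Run a race of independent exponential timers. Timer $i\ge1$ has rate $\lambda_t|U_{ik}-m_{t,i}|^2$, and timer $0$ has rate $1+\lambda_t$. If $\tau$ is the first expiry time, record $r_t=\lceil-\log_2\tau\rceil$ and the smallest index of a timer that expires in the corresponding dyadic interval.

Call the enlarged transcript $T$. The variable $(1+\xi_t)\tau$ is a fresh unit exponential, and

$$|r_t-s_t|\le2+\big|\log_2((1+\xi_t)\tau)\big|.$$

Thus $|r_t-s_t|$ has mean at most $c$ at each alarm, and

$$H(T\mid W)\le\big(2\log(M+1)+c\big)\,n_A\le c\,\Xi.$$

We also have $\mathbb E\sum_tQ_ti_t\le\Xi$, by comparison with the test law $\mathcal{CN}(\sqrt{\lambda_t}\,m_t,I)$. The discrete symbols of $W$ have total conditional entropy at most $c\,n_S+\Xi/32$, by (9). Moreover $n_S\le5\Xi$, by (5) and (7). The chain rule now gives

$$I_0:=I(Y;T\mid X,V)\le I(X,Y;W\mid V)+H(T\mid W)\le c\,\Xi.\tag{15}$$

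*Step 2: product form.* From now on, all densities are conditional on $V$. Call the announced values $s_t$ and the stop bits *hints*.

Given the earlier symbols, every other symbol of $T$ has a probability or density that factors over the relays. This is clear for quiet steps, for $B_t$, and for the first ringing bell. A race outcome says that timers of lower index expire after a given interval, the winner expires inside it, and timers of higher index do not expire before it. Its probability therefore factors too.

Multiplying the probabilities and densities of all symbols other than hints gives a function

$$f(T\mid Y)=f_0(T)\prod_{i=1}^Mf_i(T,Y_i),$$

with all factors in $[0,1]$. Define

$$\Lambda(T)=\sum_{\text{alarms}}(|s_t-r_t|+3)\log2,$$

so that $\mathbb E\Lambda\le c\,n_A$. We have

$$p(T\mid X,Y)\le f(T\mid Y),\qquad \int e^{-\Lambda(T)}f(T\mid y)\,dT\le1\quad\text{for every }y.\tag{16}$$

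Here $dT$ is counting measure on the discrete symbols and Lebesgue measure on the $B_t$. The first inequality holds because the hints contribute a probability of at most one. The second holds because, at each alarm, the weights $2^{-|s_t-r_t|-3}$ sum to at most one over all values of the two hints.

The expectation $\mathbb E\log f(T\mid Y)$ is finite, since there are boundedly many symbols and each has finite entropy.

*Step 3: simulating the relays from $V'$.* Let $\theta=1/L$ and $\Sigma_i=A_iA_i^*/(\alpha L)\preceq\theta I$. With $w_i'\sim\mathcal{CN}(0,I-\Sigma_i)$, define

$$q(T\mid V')=e^{-\Lambda(T)}f_0(T)\prod_i\mathbb E_{w_i'}f_i\Big(T,\ \frac{A_iV'}{\sqrt{\alpha L}}+w_i'\Big).$$

By (16), $q$ has total mass at most one. Since $T$ and $V'$ are independent given $(X,V)$,

$$I(X;T\mid V,V')\le\mathbb E\log p(T\mid X)-\mathbb E\log q(T\mid V').$$

Given $(X,V,T)$, we have $A_iV'/\sqrt{\alpha L}=A_iX+w_i$ with $w_i\sim\mathcal{CN}(0,\Sigma_i)$. The $w_i$ are correlated across relays. But $\log q$ is a sum over relays, so only their marginal laws matter.

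Apply Lemma 5 to each factor, taking $\mu'$ to be the law of $Y_i$ given $(X,V,T)$. The law of $Y$ given $(X,V)$ is a product, so the expected sum of the $M$ relative entropies is at most $I_0$. Therefore

$$\mathbb E\log q(T\mid V')\ge\mathbb E\log f(T\mid Y)-\mathbb E\Lambda-\frac{I_0}{1-\theta}.$$

On the other hand, (16) gives

$$\mathbb E\log p(T\mid X)=\mathbb E\log p(T\mid X,Y)-I_0\le\mathbb E\log f(T\mid Y)-I_0.$$

Subtracting, and using (5) and (15),

$$I(X;T\mid V,V')\le\mathbb E\Lambda+\frac{I_0}{L-1}\le c\,\Xi/L.$$

Finally, $I(X;W\mid V)\le I(X;V'\mid V)+I(X;T\mid V,V')$. ∎

## References

[1] A. Bletsas, A. Khisti, D. P. Reed and A. Lippman, "A simple cooperative diversity method based on network path selection," *IEEE J. Sel. Areas Commun.*, vol. 24, 2006.

[2] J. N. Laneman and G. W. Wornell, "Distributed space-time-coded protocols for exploiting cooperative diversity in wireless networks," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

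[3] M. Gastpar and M. Vetterli, "On the capacity of large Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] H. Bölcskei, R. U. Nabar, Ö. Oyman and A. J. Paulraj, "Capacity scaling laws in MIMO relay networks," *IEEE Trans. Wireless Commun.*, vol. 5, 2006.

[5] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813.

[6] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," arXiv:0906.5394.

[7] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660.

[9] A. Sengupta, I.-H. Wang and C. Fragouli, "Optimizing quantize-map-and-forward relaying for Gaussian diamond networks," *Proc. IEEE Inf. Theory Workshop*, 2012.

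[10] R. Kolte, A. Özgür and A. El Gamal, "Capacity approximations for Gaussian relay networks," arXiv:1407.3841.

[11] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[12] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[13] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[14] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[15] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, 1982.

[16] M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff, "Communication lower bounds for statistical estimation problems via a distributed data processing inequality," *Proc. ACM STOC*, 2016.

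[17] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Relat. Fields*, vol. 176, 2020.

[18] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty," arXiv:1403.1541.

[19] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
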